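\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setenumerate[1]{label=\normalfont(\alph*),leftmargin=25pt}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Cl}{Cl}
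\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}

\title[Orthogonal exceptional bundles from singularities of class T]{Orthogonal exceptional bundles from singularities of class T: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cho's theorem that a $\Q$-Gorenstein smoothing of $\frac1{dn^2}(1,dna-1)$ yields $d$ mutually orthogonal exceptional bundles of rank $n$. Near the singular point the bundles are kernels of explicit maps, and the vanishing of $\Ext^1$ comes from a count of linear equations. The proof uses no birational modification of the family and does not assume the case $d=1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective surface with $H^1(\cO_X)=H^2(\cO_X)=0$, and let $\cX/(0\in\Delta)$ be a $\Q$-Gorenstein smoothing of $X$. Under a hypothesis on the class group, Hacking \cite{H} attached to a Wahl singularity $\frac1{n^2}(1,na-1)$ of $X$ an exceptional bundle of rank $n$ on the general fiber. Cho \cite{Cho} extended this to all cyclic singularities of class T. The purpose of this article is to prove his theorem directly from the equation of the smoothing.

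\begin{theorem}[Cho; the full statement is Theorem~\ref{thm:main}]\label{thm:intro}
Let $X$ and $\cX$ be as above, and let $(P\in X)\simeq\frac1{dn^2}(1,dna-1)$. Suppose that some Weil divisor on $X$ is Cartier away from $P$ and generates the local class group at $P$ modulo $n^2$. Then, after a finite base change, there are $d$ reflexive sheaves on the total space whose restrictions to the general fiber are mutually orthogonal exceptional bundles of rank $n$.
\end{theorem}

The theorem accounts for the blocks in the three block collections of Karpov--Nogin \cite{KN} on del Pezzo surfaces, whose relation to degenerations goes back to Hacking--Prokhorov \cite{HP}. We know of two earlier proofs. Cho passes to a simultaneous partial resolution with $d$ Wahl singularities, runs Hacking's construction at each of them, and obtains orthogonality from slope stability and a Chern class computation. Kawamata \cite{Ka}, under a more restrictive hypothesis on the divisor, obtains orthogonality from flops between such partial resolutions. He also shows that the sheaves can then be taken maximal Cohen--Macaulay, with central fiber exactly $n$ copies of a divisorial sheaf. Both proofs rest on Hacking's construction. That construction uses a weighted blow up and an exceptional bundle on its exceptional divisor, which is found by an induction through mutations and further degenerations \cite[\S\S3--5]{H}. For $d=1$, Lekili--Tevelev \cite{LT} have computed the associated matrix order by mirror symmetry.

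We replace all of these constructions by one formula. After a base change, $(P\in\cX)$ is the quotient of
\[
xy=\prod_{k=1}^d\bigl(z^n-\lambda_k(t)^n\bigr)
\]
by $\mu_n$. Up to a twist, the germ at $P$ of the $k$th sheaf will be
\[
M_k=\Bigl\{(f_0,\dots,f_{n-1})\in\cO_{\cX,P}^{\oplus n}\ :\ \sum_j f_jx^j\ \text{vanishes on}\ (y=z-\lambda_k=0)\Bigr\}.
\]
Modulo $t$, this module is $n$ copies of the ideal of a curve, so $H^2(\cO_X)=0$ allows us to extend it over $\cX$ (Proposition~\ref{prop:glue}). A list of explicit maps $M_k\to M_\ell$ gives $\chi\ge\delta_{k\ell}$ on the general fiber (Proposition~\ref{prop:count}), and an argument with determinants gives $\dim\Hom=\delta_{k\ell}$ (Proposition~\ref{prop:rank}). As $\Ext^2$ vanishes by semicontinuity, exceptionality and orthogonality follow together. Beyond the equation of the smoothing and the local class group, we use only general tools: commutative algebra, semicontinuity, the Quot scheme and Artin approximation.

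Several ingredients are borrowed. The ideals $(y,z-\lambda_k)$ are those of the classical simultaneous resolution of type $A$; compare \cite{BC} and \cite[\S5.1]{Cho}. The module $M_k$ is an elementary transformation in the sense of Maruyama, and the existence of modules with this reduction modulo $t$ is contained in \cite{Ka}. Proposition~\ref{prop:glue} combines standard obstruction theory, as in \cite[\S2]{Ka}, with Maranda's argument for lifting isomorphisms. The divisibility in Proposition~\ref{prop:rank} is a local form of the criterion for lifting divisors in \cite{H} and \cite[(4.1)]{Cho}, and it takes the place of stability. To our knowledge, the formula for $M_k$ and the count in Proposition~\ref{prop:count} are new.

\subsection*{Notations and conventions}
\begin{itemize}[leftmargin=25pt]
\item We work with complex analytic spaces. The disk $\Delta$ has coordinate $t$ and is shrunk whenever necessary. ``General $t$'' means every sufficiently small $t\ne0$.
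\item A smoothing of a projective surface $X$ is a proper flat family $\cX/(0\in\Delta)$ with $\cX_0=X$ and $\cX_t$ smooth for $t\neq0$. Thus $\cX$ is normal, and smooth outside $\Sing X$. For a sheaf $\cE$ on $\cX$ we put $\cE_t=\cE|_{\cX_t}$.
\item We write $(P\in\cX)$ for a germ, and identify coherent sheaves on it with finite $\cO_{\cX,P}$-modules. A bar denotes reduction modulo $t$.
\item The integers $d,n,a$ are positive and $\gcd(n,a)=1$. The case $n=a=1$ is the singularity $A_{d-1}$.
\end{itemize}

\section{Exceptional collections}

\begin{definition}
Vector bundles $E_1,\dots,E_d$ on a smooth projective surface form an \emph{orthogonal collection of exceptional bundles} if, for all $k$ and $\ell$, we have $\dim\Hom(E_k,E_\ell)=\delta_{k\ell}$ and $\Ext^p(E_k,E_\ell)=0$ for $p>0$.
\end{definition}

It is enough to check that
\begin{equation}\label{eq:criterion}
\Ext^2(E_k,E_\ell)=0,\qquad \chi(E_k,E_\ell)\ge\delta_{k\ell},\qquad \dim\Hom(E_k,E_\ell)=\delta_{k\ell},
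\end{equation}
because then $\dim\Ext^1(E_k,E_\ell)=\delta_{k\ell}-\chi(E_k,E_\ell)\le0$. In particular, a lower bound for the Euler characteristic will suffice.

\section{Singularities of class T and their smoothings}\label{sec:T}

For a point $Q$ of a normal surface $X$, with link $L_Q$, intersecting a divisor with the link defines $\gamma_Q\colon\Cl X\to H_1(L_Q;\Z)$. If $Q$ is a rational singularity, this identifies the local class group $\Cl(Q\in X)$ with $H_1(L_Q;\Z)$; see \cite{Mu}.

Let $(P\in X)\simeq\frac1{dn^2}(1,dna-1)$. It is the quotient of its index one cover $(xy=z^{dn})$ by $\mu_n$, acting on $x,y,z$ with weights $1,-1,a$. Let $C\subset(P\in X)$ be the image of the $x$-axis. This is a smooth curve with coordinate $x^n$. Being the image of an orbifold coordinate axis, it generates $\Cl(P\in X)\simeq\Z/dn^2\Z$.

A $\Q$-Gorenstein smoothing of $(P\in X)$ is the quotient of an equivariant deformation of the index one cover. It therefore has the form
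\[
\Bigl(xy=z^{dn}+\sum_{i=0}^{d-1}\tau_i(t)z^{in}\Bigr)\Big/\mu_n,\qquad \tau_i(0)=0;
\]
see \cite[\S3]{KSB} or \cite[\S2.3]{Ka}. After a finite base change the right hand side splits into linear factors. In the rest of this section and in \S\ref{subsec:local} we assume this done, so that $(P\in\cX)$ is the quotient of
\begin{equation}\label{eq:cover}
\cZ=\Bigl(xy=\prod_{k=1}^d(z^n-\lambda_k^n)\Bigr)\subset(0\in\C^4_{x,y,z,t}),\qquad\lambda_k\in t\,\C\{t\}.
\end{equation}
Since the general fiber is smooth, the series $\lambda_k^n$ are pairwise distinct, and they are nonzero if $n>1$. The quotient map $\pi\colon\cZ\to(P\in\cX)$ is \'etale over the smooth punctured germ $U=(P\in\cX)\setminus\{P\}$.

Put
\[
\Gamma_k=(y=z-\lambda_k=0)\subset\cZ,\qquad B_k=\pi(\Gamma_k).
\]
The surface $\Gamma_k$ is smooth with coordinates $x,t$. Its $n$ translates under $\mu_n$ are distinct, so $\Gamma_k\to B_k$ is finite of degree one. Where $x\ne0$, the functions $x,z,t$ are coordinates on $\cZ$ and $\pi^*B_k$ has equation $z^n=\lambda_k^n$. Setting $t=0$ gives
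\begin{equation}\label{eq:B}
B_k|_X=nC\quad\text{away from }P.
\end{equation}

\section{Sheaves with prescribed germs}

The following general statement reduces the construction to the singular points.

\begin{proposition}\label{prop:glue}
Let $\cX/(0\in\Delta)$ be a smoothing of a normal projective surface $X$ with $H^2(\cO_X)=0$, and let $A$ be a reflexive sheaf of rank one on $X$. For each $Q\in\Sing X$, let $N_Q$ be a reflexive sheaf on $(Q\in\cX)$, locally free away from $Q$, together with an isomorphism $(N_Q|_X)^{\vee\vee}\simeq A^{\oplus n}$ near $Q$. Then there is a reflexive sheaf $\cE$ on $\cX$, locally free outside $\Sing X$, with isomorphisms
\[
\cE_0^{\vee\vee}\simeq A^{\oplus n},\qquad \cE|_{(Q\in\cX)}\simeq N_Q
\]
compatible with the given ones.
\end{proposition}

\begin{proof}
Each $N_Q$ is flat over $\Delta$, and $N_Q|_X$ is torsion free. These restrictions define a subsheaf $G_0\subset A^{\oplus n}$ of finite colength. Then $\mathcal End(G_0)\subset\Mat_n(\cO_X)$ has finite colength, so $H^2(\mathcal End(G_0))=0$.

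Cover $X$ by small Stein open sets, each singular point lying in only one of them. Use $N_Q$ as a model on the set containing $Q$, and $\cO_\cX^{\oplus n}$ on the others. The sheaf $G_0$ is given by transition maps between the models modulo $t$. The models are locally free on the overlaps, so transition maps modulo $t^{i+1}$ lift modulo $t^{i+2}$. The failure of the cocycle condition is a \v Cech $2$-cocycle in $\mathcal End(G_0)$, and can be removed by correcting the lifts. We get compatible flat deformations $G_i$ of $G_0$ over $\C[t]/(t^{i+1})$, with germ $N_Q/t^{i+1}N_Q$ at $Q$.

We now pass to a convergent deformation. By $H^2(\cO_X)=0$ and the exponential sequence, an ample class on $X$ extends to $\cX$, so $\cX$ is projective over $\Delta$. Choose a surjection $\cO_X(-\nu)^{\oplus q}\to G_0$ with $H^1(G_0(\nu))=0$. It lifts successively to all $G_i$, giving a formal section of the relative Quot space over $\Delta$. By Artin's theorem \cite[Theorem~1.2]{Ar}, a formal solution of analytic equations agrees to any given order with a convergent solution. Hence, for any $e$, there is a $\Delta$-flat coherent sheaf $\cE$ on $\cX$ with $\cE/t^{e+1}\cE\simeq G_e$.

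It remains to identify the germs. Fix $Q$, put $N=N_Q$, and let $N'$ be the germ of $\cE$ at $Q$. Take an exact sequence $0\to N_1\to N_0\xrightarrow{\beta}N\to0$ with $N_0$ free. The module $\Ext^1(N,N_1)$ has finite length, so we may choose $e$ in advance such that $t^e$ kills it, for every $Q$. Then $t^e\,\mathrm{id}_N=\beta\alpha$ for some $\alpha\colon N\to N_0$. Let $\theta\colon N/t^{e+1}N\to N'/t^{e+1}N'$ be the isomorphism obtained above, and lift $\theta\beta$ to $\beta'\colon N_0\to N'$. We have $\beta'\alpha\equiv t^e\theta$ modulo $t^{e+1}$. So $t^{-e}\beta'\alpha\colon N\to N'$ is defined and agrees with $\theta$ modulo $t$. It is an isomorphism by flatness and Nakayama's lemma.

Finally, $\cE$ is locally free along $X\setminus\Sing X$, since it is flat and $G_0$ is locally free there. After shrinking $\Delta$, it has all the required properties.
\end{proof}

\section{Orthogonal collections from explicit modules}

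\subsection{Local analysis}\label{subsec:local}
We keep the notation of \S\ref{sec:T}. The normal domain $S=\cO_{\cZ,0}$ is graded by $\Z/n\Z$, with $x,y,z,t$ of weights $1,-1,a,0$. Its part of weight zero is $R=\cO_{\cX,P}$. With $K=\Frac R$, the grading extends to $\Frac S=\bigoplus_{j=0}^{n-1}Kx^j$, and we write $g_j$ for the component of $g$ of weight $j$. Define
\[
F=\bigoplus_{j=0}^{n-1}Rx^j\subset S,\qquad \fp_k=(y,z-\lambda_k)S,\qquad M_k=F\cap\fp_k.
\]
Let $I\subset\bar R=\cO_{X,P}$ be the ideal of $C$, so that $\bar R/I=\C\{x^n\}$.

\begin{lemma}\label{lem:M}
The $R$-module $M_k$ is reflexive of rank $n$. On $U$ it is locally free with determinant $\cO(-B_k)$. The inclusion $M_k\subset F$ identifies $\bar M_k$ with $I\bar F=I^{\oplus n}$.
\end{lemma}

\begin{proof}
The ring $S/\fp_k=\C\{x,t\}$ has basis $1,x,\dots,x^{n-1}$ over $\C\{x^n,t\}$. This gives an exact sequence of $R$-modules
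\[
0\to M_k\to F\to\C\{x,t\}\to0.
\]
The last term is Cohen--Macaulay of dimension two, is supported on $B_k$, and has length one at the generic point of $B_k$. Hence $M_k$ is maximal Cohen--Macaulay, and the first two assertions follow. As $t$ is a nonzerodivisor on $\C\{x,t\}$, the sequence stays exact modulo $t$. The kernel of $\bar F\to\C\{x\}=\bigoplus_j\C\{x^n\}x^j$ is $I\bar F$.
\end{proof}

Since $\bar R$ is normal, $\End(I)=\bar R$. Reduction modulo $t$ therefore takes a homomorphism $M_k\to M_\ell$ to a matrix in $\Mat_n(\bar R)$. The next proposition is the main point of the proof.

\begin{proposition}\label{prop:count}
The image of $\Hom_R(M_k,M_\ell)\to\Mat_n(\bar R)$ has colength at most $n^2-\delta_{k\ell}$.
\end{proposition}

\begin{proof}
Since $F$ is free, any map $\bar F\to I\bar F=\bar M_\ell$ lifts to a map $F\to M_\ell$, which we may restrict to $M_k$. So the image contains $\Mat_n(I)$, and we may work in
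\[
V=\Mat_n(\bar R/I)=\End_{\C\{x^n\}}\bigl(\C\{x\}\bigr).
\]
Let $V_s\subset V$ consist of the operators that send $x^j$ to a constant multiple of $x^{j+s}$ for $0\le j<n$. Then $\dim V_s=n$ for $s\ge0$, and $\dim V_s=n-|s|$ for $-n<s<0$. We have
\[
V=\bigoplus_{|s|<n}V_s\ \oplus\ V_{\ge n},
\]
where $V_{\ge n}$ is the $\C\{x^n\}$-submodule generated by the $V_s$ with $s\ge n$.

Fix $s\ge1$, and let $c=(c_j)_{j\in\Z/n\Z}\in\C\{t\}^n$ satisfy
\begin{equation}\label{eq:linear}
\lambda_\ell\,c_j=\lambda_k\,c_{j-a}\qquad\text{for }0\le j<n-s.
\end{equation}
Define a $K$-linear operator $\psi$ on $\Frac S$ by
\[
\psi(v)=(z-\lambda_\ell)\,x^s\sum_jc_jg_j,\qquad\text{where }g=\frac v{z-\lambda_k}.
\]
We claim that $\psi(M_k)\subset M_\ell$. Let $v\in M_k$. By \eqref{eq:cover}, $z-\lambda_k$ divides $xy$ in $S$. Hence $xg\in S$, so $xg_j\in S$ for all $j$, and $\psi(v)\in\fp_\ell$. For $0\le j<n$, the component of $\psi(v)$ of weight $j+s$ is
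\[
w=x^s\,(c_{j-a}\,z\,g_{j-a}-\lambda_\ell\,c_j\,g_j)\in x^{s-1}S.
\]
If $j+s<n$, then \eqref{eq:linear} gives
\[
w=c_{j-a}\,x^s(zg_{j-a}-\lambda_kg_j)=c_{j-a}\,x^sv_j\in Rx^{j+s}\subset F.
\]
If $j+s\ge n$, the remainder $p$ of $j+s$ modulo $n$ is at most $s-1$. Then $w/x^p$ lies in $S$ and has weight zero, so $w\in Rx^p\subset F$. This proves the claim.

At the generic point of $(t=0)$ the element $z-\lambda_k$ is a unit, so we may reduce the formula for $\psi$ modulo $t$. The result is the operator
\[
x^j\mapsto c_{j-a}(0)\,x^{j+s}.
\]
The system \eqref{eq:linear} has $n$ unknowns and $\max(n-s,0)$ equations. Its solutions form a saturated submodule of $\C\{t\}^n$, hence a direct summand, of rank at least $\min(s,n)$. Consequently the image contains a subspace of $V_s$ of dimension $\min(s,n)$. In particular it contains $V_{\ge n}$.

Thus, for every $s$ with $|s|<n$, the image meets $V_s$ in codimension at most $n-|s|$; for $s\le0$ this bound is just $\dim V_s$. The colength is therefore at most
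\[
\sum_{|s|<n}(n-|s|)=n^2.
\]
If $k=\ell$, the identity in $V_0$ also lies in the image, which lowers the bound by one.
\end{proof}

By Lemma~\ref{lem:M}, the restriction of $\bigwedge^rM_k$ to $X\cap U$ is $\cO(-rC)\otimes\bigwedge^r\C^n$. A map between two such restrictions is a matrix of functions. For maps defined on the whole projective surface this matrix will be constant, which explains the hypothesis below.

\begin{proposition}\label{prop:rank}
Let $\psi\colon M_k\to M_\ell$ have generic rank $r>0$. Suppose that $\bigwedge^r\psi=t^e\Psi$ on $U$, where $\Psi\colon\bigwedge^rM_k\to\bigwedge^rM_\ell$ restricts on $X\cap U$ to a nonzero constant matrix. Then $r=n$ and $k=\ell$.
\end{proposition}

\begin{proof}
The map $\Psi$ has generic rank one and vanishes nowhere on $X\cap U$. So its image is a line subbundle near $X\cap U$. Compose $\Psi$ with $\bigwedge^rM_\ell\to\bigwedge^rF$ and with the coordinate projection $\bigwedge^rF\to R$ belonging to a nonzero row of the constant matrix. The image is an ideal which is invertible near $X\cap U$ and cuts out $rC$ on $X\cap U$. The divisorial part of its zero scheme is an effective divisor $B$ on $(P\in\cX)$ with $B|_X=rC$ away from $P$.

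Since $x^n$ is a coordinate on $C$, the map $(x^n,t)\colon B\to(0\in\C^2)$ is finite of degree $r$, components being counted with their multiplicities. Hence $x^n$ has exactly $r$ zeros on $B|_{\cX_t}$ for small $t\ne0$, counted with multiplicity. But $\pi$ is \'etale over $U$, so $x^n$ is locally an $n$th power on $U$, and each of these multiplicities is divisible by $n$. Thus $n\mid r$, that is, $r=n$.

Now $\Psi\colon\cO(-B_k)\to\cO(-B_\ell)$ is multiplication by some $h\in K$. Its divisor of zeros misses $X\cap U$. It is therefore empty, because any surface through $P$ meets $(t=0)$ in at least a curve. So $\dv h=B_\ell-B_k$. On $\cZ$ we have $\dv(z^n-\lambda_i^n)=\pi^*B_i+B_i'$, where $B_i'=(x=z^n-\lambda_i^n=0)$. It follows that
\[
u=h\cdot\frac{z^n-\lambda_k^n}{z^n-\lambda_\ell^n}\qquad\text{has divisor}\qquad B_k'-B_\ell'.
\]
Suppose $k\ne\ell$. Then $\Gamma_k\cap B'_\ell=\{0\}$, so $u$ is holomorphic on $\Gamma_k\setminus\{0\}$, and it vanishes there along $x=0$. By Hartogs' theorem, $u|_{\Gamma_k}$ extends to the origin with value zero. Symmetrically, so does $u^{-1}|_{\Gamma_\ell}$. Both $\Gamma_k$ and $\Gamma_\ell$ contain the $x$-axis, so $u$ and $u^{-1}$ both tend to zero along it. This is absurd.
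\end{proof}

\subsection{The global statement}

\begin{theorem}[{\cite[Theorem~5.3]{Cho}}]\label{thm:main}
Let $\cX/(0\in\Delta)$ be a $\Q$-Gorenstein smoothing of a normal projective surface $X$ with $H^1(\cO_X)=H^2(\cO_X)=0$, and let $(P\in X)\simeq\frac1{dn^2}(1,dna-1)$, where $n=a=1$ is allowed. Suppose that $D\in\Cl X$ has the following properties:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $\gamma_P(D)$ generates $H_1(L_P;\Z)/n^2$;
\item $\gamma_Q(D)\in n_Q\cdot H_1(L_Q;\Z)$ at each Wahl singularity $Q\ne P$, where $n_Q$ is its index;
\item $D$ is Cartier at the remaining singular points.
\end{enumerate}
Then there are a finite base change $\cX'=\cX\times_\Delta\Delta'$, an integer $m>0$, and sheaves $\cE_1,\dots,\cE_d$ on $\cX'$ such that
\begin{enumerate}
\item each $\cE_k$ is reflexive of rank $n$, and locally free outside $\Sing X$;
\item $\cE_{k,0}^{\vee\vee}\simeq\cO_X(mD)^{\oplus n}$ for every $k$;
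\item each $\cE_{k,t}$ is an exceptional vector bundle for general $t$;
\item $\cE_{1,t},\dots,\cE_{d,t}$ form an orthogonal collection for general $t$.
\end{enumerate}
\end{theorem}

The exponent $\oplus n$ in (b), which the rank requires, is omitted in \cite{Cho}. Condition (3) has the form used in \cite[Theorem~1.1]{Cho}. In \cite[Theorem~5.3]{Cho} it is written $\gamma_Q(D)=0$, which is equivalent for the rational singularities considered in that paper. Remark~\ref{rmk:nonrational} treats the condition $\gamma_Q(D)=0$ at other singularities.

\begin{proof}
Make a base change after which the smoothing has the form \eqref{eq:cover} at $P$ and at each Wahl singularity. We continue to write $t$ for the parameter.

\smallskip
\emph{Step 1. Construction.} By (1), the class of $D$ at $P$ is a multiple of $C$ by an integer prime to $n$. So there are integers $m>0$ and $b$ with $mD\sim(bn-1)C$ near $P$. Put $A=\cO_X(mD)$. For each $k$ we prescribe germs as follows.

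At $P$, take the reflexive hull of $M_k\otimes\cO(bB_1)$. By Lemma~\ref{lem:M} and \eqref{eq:B}, its restriction to $X\cap U$ is $\cO((bn-1)C)^{\oplus n}$. We identify this with $A^{\oplus n}$, using the same isomorphism on every summand and for every $k$.

At a Wahl singularity $Q\ne P$, the local class of $mD$ is divisible by $n_Q$. By \eqref{eq:B} applied at $Q$, it is the restriction of the class of a Weil divisor $D_Q$ on $(Q\in\cX')$. Take $\cO(D_Q)^{\oplus n}$. At the remaining singular points take $\cO^{\oplus n}$.

Proposition~\ref{prop:glue} now gives sheaves $\cE_k$ satisfying (a) and (b). For (c) and (d) we verify \eqref{eq:criterion}.

\smallskip
\emph{Step 2. $\Ext^2$ and the Euler characteristic.} Let $\cH=\mathcal Hom(\cE_k,\cE_\ell)$. It has no $t$-torsion, so it is flat over $\Delta'$. For $t\ne0$ we have $H^p(\cH_t)=\Ext^p(\cE_{k,t},\cE_{\ell,t})$. Restriction of homomorphisms gives an injection
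\[
\cH_0\hookrightarrow\mathcal End(A^{\oplus n})=\Mat_n(\cO_X).
\]
This is an isomorphism at each point other than $P$, since there both $\cE_k$ and $\cE_\ell$ are $n$ copies of one reflexive sheaf of rank one. The stalk of $\cH$ at $P$ is $\Hom_R(M_k,M_\ell)$, because homomorphisms of reflexive sheaves can be computed on $U$, where the twist is by a line bundle. By Proposition~\ref{prop:count}, the cokernel of the injection has length at most $n^2-\delta_{k\ell}$. As $H^2(\cO_X)=0$ and $\chi(\cO_X)=1$, we get
\[
H^2(\cH_0)=0,\qquad\chi(\cH_0)\ge n^2-(n^2-\delta_{k\ell})=\delta_{k\ell}.
\]
By semicontinuity and the constancy of $\chi$, the same holds for $\cH_t$.

\smallskip
\emph{Step 3. Homomorphisms.} For general $t$, the dimension of $H^0(\cH_t)$ is the rank of the $\C\{t\}$-module of homomorphisms $\psi\colon\cE_k\to\cE_\ell$ defined near $X$. Let $\psi$ have generic rank $r>0$. On $\cX'\setminus\Sing X$ write $\bigwedge^r\psi=t^e\Psi$, where $e$ is the order of vanishing along $X$. On $X\setminus\Sing X$, the map $\Psi$ is a nonzero endomorphism of $\bigwedge^r(A^{\oplus n})$, that is, a nonzero matrix of holomorphic functions. These functions are constant, since $X$ is normal and projective. Proposition~\ref{prop:rank} gives $r=n$ and $k=\ell$.

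Hence there are no nonzero homomorphisms for $k\ne\ell$. Let $k=\ell$. The coefficients of the characteristic polynomial of $\psi$ are holomorphic functions on $\cX'$, so they depend only on $t$. After a further finite base change this polynomial has a root $\rho(t)$. The definition of $M_k$ commutes with such a base change, so the preceding paragraph applies to the pullback of $\cE_k$ and its endomorphism $\psi-\rho$. This endomorphism has rank less than $n$, so it is zero. Thus $\psi$ is a scalar, and $\dim\Hom(\cE_{k,t},\cE_{\ell,t})=\delta_{k\ell}$. This completes the verification of \eqref{eq:criterion}.
\end{proof}

\begin{remark}\label{rmk:nonrational}
Suppose that $X$ has nonrational singular points $Q$, and that at these we assume only $\gamma_Q(D)=0$. Then (3) can be arranged by a numerically trivial change of $D$. Indeed, let $\sigma\colon Y\to X$ be a resolution. Since $\gamma_Q(D)=0$, there is a divisor $D'$ with $\sigma_*D'=D$ which has degree zero on all exceptional curves over these points. Near $\sigma^{-1}(Q)$ the line bundle $\cO_Y(D')$ is topologically trivial, so it is the exponential of some $\eta_Q\in(R^1\sigma_*\cO_Y)_Q$. By the Leray sequence and $H^2(\cO_X)=0$, the $\eta_Q$ come from one class $\eta\in H^1(\cO_Y)$. Write $\exp\eta=\cO_Y(D'')$. Then $D-\sigma_*D''$ satisfies (1)--(3). So (a), (c) and (d) hold as stated, and (b) holds for the corrected divisor.

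The correction in (b) cannot be dropped in this situation. The divisor $D$ can be moved by the uncountable group $\Pic^0Y$ without changing any $\gamma_Q(D)$. On the other hand, (b) implies that $nmD$ extends to $\cX'$, and only countably many divisor classes extend, because $H^1(\cO_{\cX_t})=0$.
\end{remark}

\begin{remark}
If $D\sim-C$ near $P$ and $D$ is Cartier elsewhere, we may take $m=1$, $b=0$, and free germs away from $P$. Then $\cE_k$ is maximal Cohen--Macaulay and $\cE_{k,0}\simeq\cO_X(D)^{\oplus n}$ with no double dual, as in \cite[Theorem~1.1]{Ka}.
\end{remark}

\subsection{Example}
Let $X=\PP(1,1,4)$, smoothed to $\PP^2$, and let $-D$ be a ruling of the cone. Here $(d,n,a)=(1,2,1)$, the cover is $xy=z^2-\lambda^2$, and
\[
M=\{f_0+f_1x\in R\oplus Rx\ :\ f_0+f_1x\ \text{vanishes on}\ (y=z-\lambda=0)\}.
\]
The spaces $V_{-1},V_0,V_1$ have dimensions $1,2,2$. The identity in $V_0$ lifts to $M$. For $s=1$ the system \eqref{eq:linear} reads $c_0=c_1$, and the solution $c=(1,1)$ gives multiplication by $x$. So the colength is at most $1+1+1=3$, and $\chi(\cE_t,\cE_t)\ge4-3=1$. The sheaf $\cE$ deforms $\cO_X(-1)^{\oplus2}$ to the exceptional bundle of rank two and degree $-1$ on the plane, which is $\Omega^1_{\PP^2}(1)$.

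\end{document}
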